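\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,lmodern}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The spectral radius by stopped paths]{On the spectral radius of a
  random matrix: an upper bound by stopped paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

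\begin{abstract}
  Consider an $N\times N$ matrix whose entries are independent copies of a
  centered variable of variance one. Bordenave, Caputo, Chafa\"i and
  Tikhomirov proved that its spectral radius is asymptotic to $\sqrt N$ when
  the entries are symmetric and have a moment of order $2+\veps$. Bordenave,
  Chafa\"i and Garc\'ia-Zelada later removed these two extra assumptions. We
  give a short proof of the upper bound in both results. It consists of
  iterating the eigenvalue equation along paths, stopping each path no later
  than its second self-intersection, and computing one second moment. For
  $0<\veps\leq2$ it also improves the known bound $O((\log N)^{-2})$ on the
  probability of an outlier to the optimal $O(N^{-\veps/2})$.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Fix a complex random variable $\bx$ such that
\begin{equation}\label{ass}
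  \dE[\bx]=0\quad\text{and}\quad\dE\big[|\bx|^2\big]=1,
\end{equation}
and fill an $N\times N$ matrix $X_N=(X_{i,j})$ with independent copies of it.
We study the spectral radius $\rho(X_N)$, the largest modulus of an eigenvalue
of $X_N$. By the circular law of Tao and Vu \cite{TV}, under \eqref{ass} the
empirical eigenvalue distribution of $X_N/\sqrt N$ converges weakly, in
probability, to the uniform measure on the unit disc. Consequently, for each
$\delta>0$,
\begin{equation}\label{circ}
  \lim_{N\to\infty}\dP\big(\rho(X_N)\geq(1-\delta)\sqrt N\big)=1.
\end{equation}

The difficulty lies in the matching upper bound. It was obtained by Geman
\cite{Geman} under a growth condition on all moments, and by Bai and Yin
\cite{BY} under a finite fourth moment. Bordenave, Caputo, Chafa\"i and
Tikhomirov \cite{BCCT} conjectured that \eqref{ass} is enough, and proved this
for symmetric $\bx$ with a finite moment of order $2+\veps$. Their main
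estimate, \cite[Theorem 1.3]{BCCT}, states that if $\bx$ is symmetric,
$\dE[|\bx|^2]\leq1$ and $\dE[|\bx|^{2+\veps}]\leq B$, then
\begin{equation}\label{bcct}
  \dP\big(\rho(X_N)\geq(1+\delta)\sqrt N\big)
  \leq\frac{C(\veps,\delta,B)}{(\log N)^2}.
\end{equation}
The proof computes moments of order $(\log N)^2$, conditionally on an event
that controls the weights of cycles.

The conjecture was settled by Bordenave, Chafa\"i and Garc\'ia-Zelada
\cite{BCGZ}. They show that $\det(1-zX_N/\sqrt N)$ converges in law to a
random analytic function without zeros in the unit disc. Their argument
combines a tightness estimate going back to Basak and Zeitouni \cite{BZ}, a
truncation, and a joint central limit theorem for traces of powers. It concerns
a fixed law and provides no rate, so it does not contain \eqref{bcct}. Mohanty
and Rajaraman \cite{MR} apply Jensen's formula to the same determinant. This
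quickly gives a non-asymptotic bound, but one that loses a constant factor and
holds only with constant probability. For matrices with a variance profile,
see \cite{Han,HL}.

This note gives an elementary proof of the theorem of \cite{BCGZ}, which
includes \cite[Theorem 1.2]{BCCT}.

\begin{theorem}\label{main*}
  If \eqref{ass} holds, then $\rho(X_N)/\sqrt N\to1$ in probability as
  $N\to\infty$.
\end{theorem}

Theorem \ref{main*} will follow from \eqref{circ} and from the next
inequality, which is valid in every dimension and lets the law of $\bx$ vary
with $N$.

\begin{theorem}\label{main}
  Let $N\geq1$ and $\delta>0$, and let $\bx$ be a complex random variable with
  $\dE[\bx]=0$ and $\dE[|\bx|^2]\leq1$. Set
  \[
  \eta:=\dE\Big[\min\Big(|\bx|^2,\frac{|\bx|^4}{N}\Big)\Big]
  \quad\text{and}\quad
  C_\delta:=\frac{36(1+\delta)^3}{\delta^5}.
  \]
  Then
  \begin{equation}\label{main1}
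    \dP\big(\rho(X_N)\geq(1+\delta)\sqrt N\big)
    \leq C_\delta\Big(\eta+\frac1N\Big).
  \end{equation}
  In particular, if $\dE[|\bx|^{2+\veps}]\leq B$ for some $\veps>0$, then
  \begin{equation}\label{main2}
    \dP\big(\rho(X_N)\geq(1+\delta)\sqrt N\big)
    \leq C_\delta\,(2+B)\,N^{-\min(\veps,2)/2}.
  \end{equation}
\end{theorem}

A symmetric variable of finite variance is centered, and $(\log N)^2N^{-c}$ is
bounded for each $c>0$. Hence \eqref{main2} implies \eqref{bcct}. For
$\veps\leq2$ the power of $N$ in \eqref{main2} is optimal; see Remark
\ref{sharp}. The proof of Theorem \ref{main} is self-contained, and it involves
no high moments, determinants, complex analysis or limit theorems. As in
\cite{BCCT,BCGZ}, the circular law serves only for the lower bound in Theorem
\ref{main*}.

\subsection{Overview of the proof}

Write $X$ for $X_N$, and suppose that $Xv=\lambda v$ with $\lambda\neq0$ and
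$v\neq0$. Substituting the equation $v_i=\lambda^{-1}\sum_jX_{i,j}v_j$ into
itself repeatedly expresses $v_i$ as a sum over paths issued from $i$. The
method of moments gives all these paths the same, large, length. We shall
instead stop each path according to its own history. This yields an identity
\[
v=\sum_{k\geq1}\lambda^{-k}R_kv,
\]
where the matrix $R_k$ collects the paths stopped at time $k$ and depends on
neither $\lambda$ nor $v$. No eigenvalue can therefore satisfy
$\sum_k|\lambda|^{-k}\|R_k\|_{\HS}<1$, where
$\|R\|_{\HS}^2=\sum_{i,j}|R(i,j)|^2$.

To see how this is used, try stopping a path the first time it returns to a
vertex it has already visited. At most $kN^k$ paths are stopped at time $k$.
Each has $k$ distinct edges, and those with a common starting point have
orthogonal weights. Thus $\dE[\|R_k\|_{\HS}^2]\leq kN^k$. This shows that
$\rho(X)/\sqrt N$ is tight, but it just fails to exclude outliers.

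Waiting for the \emph{second} return costs the path one more free vertex, and
so gains the missing factor $1/N$. The price is that an edge may now be used
twice, which brings in a fourth moment. However, only one edge can be repeated,
and it is known as soon as the first return occurs: it is the first edge of the
cycle that has just been closed. We split this one matrix entry into a bounded
part and a tail. The tail has small variance, and we stop it at the first
return. The bounded part is allowed to run until the second.

Several ingredients have precedents. That cycles, rather than single large
entries, are the source of large eigenvalues is the guiding idea of
\cite{BCCT}. Matrices of self-avoiding paths were used by Massouli\'e
\cite{Mas} for sparse graphs, and by Ding, Hopkins and Steurer \cite{DHS} for
heavy-tailed noise. Paths with at most one cycle, together with telescoping
remainders, are central to the tangle-free trace method of \cite{BLM,Bor}.
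Truncating and recentering inside an orthogonal expansion is a step of
\cite{BCGZ}. We are not aware of an earlier use of the stopped expansion to
bound the spectral radius.

Section \ref{combi} contains the combinatorics, Section \ref{weights}
constructs and estimates the matrices $R_k$, and Section \ref{mainproof}
deduces the two theorems.

\section{Counting stopped paths}\label{combi}

A \emph{path} of length $k\geq0$ from $i_0$ to $i_k$ is a sequence
$P=(i_0,\dots,i_k)$ in $\{1,\dots,N\}$. Its $k$ steps use the directed edges
$(i_0,i_1),\dots,(i_{k-1},i_k)$; loops are allowed. A time $t\geq1$ is a
\emph{return} if $i_t\in\{i_0,\dots,i_{t-1}\}$. If $P$ has a return and $t$ is
the first one, then $i_t=i_s$ for a unique $s<t$. We call the step from time
$s$ to time $s+1$ the \emph{marked step} of $P$. Prolonging $P$ does not change
its marked step.

For $k\geq1$, let $\cA_k$ be the set of paths of length $k$ whose first return
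is at time $k$, and $\cB_k$ the set of those whose second return is at time
$k$. The elements of $\cP_k:=\cA_k\cup\cB_k$ are the \emph{stopped paths}. For
instance $(1,2,3,4,2)\in\cA_4$ and $(1,2,3,4,2,3)\in\cB_5$, and both have the
first step from $2$ to $3$ as their marked step.

\begin{lemma}[Number and shape]\label{shape}
  We have $|\cA_k|\leq kN^k$ and $|\cB_k|\leq k^3N^{k-1}$. If $P\in\cP_k$ uses
  some edge more than once, then $P\in\cB_k$, the only repetition is that the
  last step uses the same edge as the marked step, and $P$ has just one edge
  out of each of its vertices.
\end{lemma}

\begin{proof}
  A path in $\cA_k$ is specified by its $k$ vertices, in order of appearance,
  and by $s$. A path in $\cB_k$ is specified by its $k-1$ vertices, by $s$ and
  $t$, and by an earlier time at which $i_k$ was visited. This gives the two
  bounds.

  If $(i_a,i_{a+1})=(i_b,i_{b+1})$ with $a<b$, then $b$ and $b+1$ are both
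  returns. Hence $P\in\cB_k$, $b=t=k-1$ and $a=s$. The only vertex that $P$
  leaves twice is then $i_s$, and it does so along the same edge.
\end{proof}

Say that $P,Q\in\cP_k$ are \emph{linked} if they have the same first vertex and
the same last vertex, and if every edge used exactly once by one of them is
also used by the other. This relation is symmetric and reflexive.

\begin{lemma}[Linked paths]\label{linked}
  A stopped path is linked to at most two paths, itself included.
\end{lemma}

\begin{proof}
  Let $Q$ be linked to $P=(i_0,\dots,i_k)$. Suppose first that the $k$ edges of
  $P$ are distinct. Then $Q$ uses all of them, and so uses each exactly once.
  Since $P$ has at most one return before time $k$, at most one vertex has two
  outgoing edges in $P$, and no vertex has more. Starting from $i_0$, the only
  choice available to $Q$ is which of these two edges to take first.

  Suppose now that $P$ repeats an edge. Then so does $Q$, by the previous case
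  with the roles exchanged. If $P\neq Q$, they first separate at some vertex
  $x$, along edges $(x,y)$ and $(x,z)$ with $y\neq z$. One of $y,z$ differs
  from the common last vertex; by symmetry, say $y\neq i_k$. By Lemma
  \ref{shape} the repeated edge of $P$ ends at $i_k$, so $P$ uses $(x,y)$
  exactly once. By the same lemma, $(x,z)$ is the only edge of $Q$ out of $x$.
  This contradicts the definition of linked paths, so $Q=P$.
\end{proof}

\section{Weights of stopped paths}\label{weights}

Let $\bx$ and $\eta$ be as in Theorem \ref{main}. Write $\bx=\bx'+\bx''$, where
\[
\bx':=\bx\one_{|\bx|\leq\sqrt N}-\dE\big[\bx\one_{|\bx|\leq\sqrt N}\big],
\qquad
\bx'':=\bx\one_{|\bx|>\sqrt N}-\dE\big[\bx\one_{|\bx|>\sqrt N}\big].
\]
Both parts are centered, and
\begin{equation}\label{moments}
  \dE\big[|\bx'|^2\big]\leq1,\qquad
  \dE\big[|\bx''|^2\big]\leq\eta,\qquad
  \dE\big[|\bx'\bx|^2\big]\leq2N\eta+2.
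\end{equation}
The first two bounds hold because centering reduces the second moment. The
third follows from $|\bx'|^2\leq2|\bx|^2\one_{|\bx|\leq\sqrt N}+2$. We split
every entry $X_{i,j}=X'_{i,j}+X''_{i,j}$ in the same way.

The weight of $P=(i_0,\dots,i_k)$ is
$w(P):=\prod_{\ell=1}^kX_{i_{\ell-1},i_\ell}$, equal to $1$ if $k=0$. When $P$
has a return, define $w'(P)$ and $w''(P)$ by replacing $X$ with $X'$,
respectively $X''$, in the single factor belonging to the marked step. Thus
$w(P)=w'(P)+w''(P)$. When $P$ has no return, set $w'(P):=w(P)$. Finally, define
\[
R_k(i,j):=\sum_{P\in\cP_k:\,i\mapsto j}u(P),
\qquad
u(P):=
\begin{cases}
  w''(P)&\text{if }P\in\cA_k,\\
  w'(P)&\text{if }P\in\cB_k,
\end{cases}
\]
where $i\mapsto j$ restricts the sum to paths from $i$ to $j$.

\begin{lemma}[Stopped expansion]\label{expansion}
  If $Xv=\lambda v$ with $\lambda\neq0$, then
  \[
  v=\sum_{k=1}^{N+1}\lambda^{-k}R_kv.
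  \]
\end{lemma}

\begin{proof}
  Let $W_k(i,j)$ be the sum of $w'(P)$ over the paths $P$ of length $k$ from
  $i$ to $j$ with at most one return. Then $W_0$ is the identity. Moreover
  $W_{N+1}=0$, since such a path visits at least $k$ distinct vertices.

  Multiplying $W_{k-1}$ by $X$ on the right appends one step to each path. The
  resulting paths $P$ are those with at most one return and those in $\cB_k$.
  Each carries the weight $w'(P)$, unless the new step creates the first
  return. In that case $P\in\cA_k$ and the weight is $w(P)=w'(P)+w''(P)$.
  Therefore
  \[
  W_{k-1}X=W_k+R_k.
  \]
  Applying this to $v$ gives
  $\lambda^{-k}R_kv=\lambda^{-(k-1)}W_{k-1}v-\lambda^{-k}W_kv$, and the sum
  over $k$ telescopes.
\end{proof}

\begin{proposition}[Second moment]\label{second}
  For every $k\geq1$,
  \[
  \dE\big[\|R_k\|_{\HS}^2\big]\leq6k^3N^k\Big(\eta+\frac1N\Big).
  \]
\end{proposition}

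\begin{proof}
  For $P\in\cP_k$, the variable $u(P)$ is a product of independent factors, one
  for each distinct edge $e$ of $P$. If $e$ is used once, its factor is $X_e$,
  $X'_e$ or $X''_e$, and is centered. By Lemma \ref{shape}, at most one edge is
  repeated, this happens only when $P\in\cB_k$, and its factor is $X'_eX_e$.
  Hence \eqref{moments} gives
  \[
  \dE\big[|u(P)|^2\big]\leq
  \begin{cases}
    \eta&\text{if }P\in\cA_k,\\
    2N\eta+2&\text{if }P\in\cB_k.
  \end{cases}
  \]
  If $P,Q\in\cP_k$ both go from $i$ to $j$ and are not linked, then some edge
  is used exactly once by one of them and never by the other. Its factor is
  centered and independent of all the other factors, so
  $\dE[u(P)\overline{u(Q)}]=0$. For linked pairs we use
  $2|u(P)u(Q)|\leq|u(P)|^2+|u(Q)|^2$. By Lemmas \ref{linked} and \ref{shape},
  \begin{align*}
    \dE\big[\|R_k\|_{\HS}^2\big]
    &=\sum_{P,Q\text{ linked}}\dE\big[u(P)\overline{u(Q)}\big]
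    \leq2\sum_{P\in\cP_k}\dE\big[|u(P)|^2\big]\\
    &\leq2kN^k\eta+2k^3N^{k-1}(2N\eta+2)
    \leq6k^3N^k\Big(\eta+\frac1N\Big).\qedhere
  \end{align*}
\end{proof}

\section{Proof of Theorems \ref{main*} and \ref{main}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
  Put $r:=(1+\delta)^{-1}$, so that $\sum_{k\geq1}r^k=1/\delta$. On the event
  $\rho(X)\geq(1+\delta)\sqrt N$, there is a unit eigenvector $v$ whose
  eigenvalue satisfies $|\lambda|^{-1}\leq r/\sqrt N$. Since
  $\|R_kv\|\leq\|R_k\|_{\HS}$, Lemma \ref{expansion} and the Cauchy--Schwarz
  inequality give, on this event,
  \[
  1\leq\Big(\sum_{k=1}^{N+1}r^kN^{-k/2}\|R_k\|_{\HS}\Big)^2
  \leq\frac1\delta\sum_{k=1}^{N+1}r^kN^{-k}\|R_k\|_{\HS}^2.
  \]
  Markov's inequality and Proposition \ref{second} yield
  \[
  \dP\big(\rho(X)\geq(1+\delta)\sqrt N\big)
  \leq\frac6\delta\Big(\eta+\frac1N\Big)\sum_{k\geq1}k^3r^k.
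  \]
  The last series is at most
  $\sum_{k\geq1}k(k+1)(k+2)r^k=6r(1-r)^{-4}=6(1+\delta)^3\delta^{-4}$, which
  proves \eqref{main1}.

  Now let $\dE[|\bx|^{2+\veps}]\leq B$. If $\veps\leq2$, the inequality
  $\min(1,y)\leq y^{\veps/2}$ with $y=|\bx|^2/N$ gives
  $\eta\leq BN^{-\veps/2}$. If $\veps>2$, then $|\bx|^4\leq1+|\bx|^{2+\veps}$
  gives $\eta\leq(1+B)/N$. In both cases \eqref{main2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main*}]
  For a fixed $\bx$ satisfying \eqref{ass}, dominated convergence shows that
  $\eta\to0$ as $N\to\infty$. It remains to combine \eqref{main1} with
  \eqref{circ}.
\end{proof}

\begin{remark}[Optimality of the rate]\label{sharp}
  Fix $\delta>0$ and $0<\veps\leq2$, and put $a=(1+\delta)\sqrt N$ and
  $p=a^{-2-\veps}$. Let $\bx$ equal $a$ or $-a$ with probability $p/2$ each,
  and $0$ otherwise. Then $\bx$ is symmetric, $\dE[|\bx|^2]\leq1$ and
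  $\dE[|\bx|^{2+\veps}]=1$. With probability
  \[
  Np(1-p)^{N-1}\sim(1+\delta)^{-2-\veps}N^{-\veps/2},
  \]
  exactly one diagonal entry of $X$ is nonzero. In that case $X/a$ is an
  integer matrix with nonzero trace, so it has a nonzero eigenvalue. The
  product of its nonzero eigenvalues is, up to sign, a coefficient of its
  characteristic polynomial, and hence a nonzero integer. Thus $\rho(X)\geq a$.
  The exponent in \eqref{main2} therefore cannot be improved for $\veps\leq2$,
  even among symmetric laws.
\end{remark}

\end{document}
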